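\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts}
\usepackage{amsmath}
\begin{document}
\baselineskip 18pt

\title{$R$-matrices for the XX spin chains of arbitrary period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We find all XX chains with periodic complex couplings and fields which, after grouping of the sites into blocks, are generated by a regular $R$-matrix with an additive spectral parameter. Besides the uniform chain, these are the cnoidal chains and their trigonometric limits. They exist for every period $p\geq2$, and their $R$-matrix is an explicit product of $p^2$ matrices of size $4\times4$. The case $p=2$ includes the staggered field of any complex strength. The classification is extended to multi-band hopping models whose Bloch matrix is generically diagonalizable and whose spectral curve has no rational components.
\end{abstract}

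The XX chain of period $p$ has the Hamiltonian
\begin{equation}\label{ham}
\hat H=\sum_n\Big[J_n\Big({\bf S}^+_n{\bf S}^-_{n+1}+{\bf S}^-_n{\bf S}^+_{n+1}\Big)-h_n{\bf S}^z_n\Big],\qquad J_{n+p}=J_n\neq0,\quad h_{n+p}=h_n,
\end{equation}
where ${\bf S}_n^{\pm}$, ${\bf S}_n^z$ are spin-1/2 operators. We allow complex $J_n$ and $h_n$, and $p$ need not be the minimal period. The chain is called uniform if $J_n^2$ and $h_n$ do not depend on $n$. The uniform chain was solved in \cite{LSM}, and the chain with two sublattices in \cite{KT}.

Let us group the sites into blocks of length $p$. A $4^p\times4^p$ matrix ${\cal H}$, acting on two adjacent blocks, is a {\it density} of \eqref{ham} if its translates ${\cal H}_{j,j+1}$ add up to $\hat H$ modulo a constant. Expansion in products of Pauli matrices shows that two densities differ by
\begin{equation}\label{gauge}
A\otimes I-I\otimes A+{\rm const},
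\end{equation}
where $A$ is an arbitrary $2^p\times2^p$ matrix. An {\it $R$-matrix} of the chain is a solution of the Yang-Baxter equation
\begin{equation}\label{YB}
{\cal R}_{12}(\lambda-\mu){\cal R}_{23}(\lambda){\cal R}_{12}(\mu)={\cal R}_{23}(\mu){\cal R}_{12}(\lambda){\cal R}_{23}(\lambda-\mu),\qquad{\cal R}(0)=I,
\end{equation}
holomorphic near $\lambda=0$, for which ${\cal R}'(0)$ is a nonzero multiple of a density. This density necessarily obeys the Reshetikhin condition \cite{KS}
\begin{equation}\label{Resh}
[{\cal H}_{12}+{\cal H}_{23},[{\cal H}_{12},{\cal H}_{23}]]={\cal K}_{23}-{\cal K}_{12},
\end{equation}
with some $4^p\times4^p$ matrix ${\cal K}$.

Bibikov \cite{B1} verified \eqref{Resh} for $p=2$, $J_n=1/2$, $h_n=-(-1)^nh_{\rm st}$, and found the $R$-matrix at $h_{\rm st}=0$ and $h_{\rm st}=i$. In \cite{B2} he proposed an elliptic $R$-matrix for general $h_{\rm st}$, for which \eqref{YB} was tested on a finite number of Taylor coefficients. More recently Sanatani, Shiraishi and Ishii \cite{SSI} proved that \eqref{Resh} guarantees the existence of an $R$-matrix whenever the Hamiltonian is diagonalizable on all sufficiently long rings. Their construction is recursive. It gives no closed form, and it leaves open which chains satisfy \eqref{Resh}.

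Here both questions are answered for all the chains \eqref{ham}, without use of \cite{SSI}. The same method then treats free fermions with arbitrary hopping between adjacent blocks.

Two pieces of notation are needed. The one-magnon equation for \eqref{ham} is
\begin{equation}\label{jac}
J_n\psi_{n+1}+h_n\psi_n+J_{n-1}\psi_{n-1}=E\psi_n.
\end{equation}
Let $T_n(E)$ be the $2\times2$ matrix which sends $(\psi_n,\psi_{n+1})^T$ to $(\psi_{n+p},\psi_{n+p+1})^T$. Its determinant is 1, and its trace $\Delta(E)$ is a polynomial of degree $p$, independent of $n$. Further, for $|q|<1$ we put
\begin{equation}
\theta(x)=\sin x\prod_{k=1}^{\infty}\frac{1-2q^{2k}\cos2x+q^{4k}}{(1-q^{2k})^2},\qquad\zeta(x)=\frac{\theta'(x)}{\theta(x)}.
\end{equation}
For $q={\rm e}^{i\pi\tau}$ this is the odd theta function, normalized by $\theta'(0)=1$, with zeros on the lattice $\pi{\mathbb Z}+\pi\tau{\mathbb Z}$. The value $q=0$, for which $\theta(x)=\sin x$, is allowed. We recall the classical identity
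\begin{equation}\label{add}
\theta(a+b)\theta(a-b)=\theta^2(a)\theta^2(b)\big(\zeta'(a)-\zeta'(b)\big).
\end{equation}

{\bf Theorem 1.} {\it The following properties of the chain \eqref{ham} are equivalent.

{\rm(i)} It has an $R$-matrix.

{\rm(ii)} One of its densities satisfies \eqref{Resh}.

{\rm(iii)} The polynomial $\Delta'(E)$ divides all entries of $E\big(2T_0(E)-\Delta(E)I\big)$.

{\rm(iv)} The chain is uniform, or
\begin{equation}\label{list}
J_n^2=C^2\,\frac{\theta(t_{n-1})\theta(t_{n+1})}{\theta^2(\eta)\theta^2(t_n)},\qquad h_n=C\big(2\zeta(\eta)+\zeta(t_{n-1})-\zeta(t_n)\big),\qquad t_n=t+n\eta,
\end{equation}
where $\eta=\pi r/p$ with an integer $0<r<p$, and $C$, $q$, $t$ are complex numbers with $C\neq0$, $|q|<1$ and $\theta(t_n)\neq0$ for all $n$.

In the case \eqref{list} the $R$-matrix on the sites $0,\dots,2p-1$ is
\begin{equation}\label{prod}
{\cal R}(\lambda)=Y_{p-1}\cdots Y_1Y_0,\qquad Y_k=R_k(\lambda)R_{k+1}(\lambda)\cdots R_{k+p-1}(\lambda),
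\end{equation}
where $R_n(\lambda)$ acts on the sites $n,n+1$ and, in the basis $\uparrow\uparrow,\uparrow\downarrow,\downarrow\uparrow,\downarrow\downarrow$, equals}
\begin{equation}\label{Rn}
R_n(\lambda)=\begin{pmatrix}
\dfrac{\theta(\eta-\lambda)}{\theta(\eta)}&0&0&0\\
0&\dfrac{\theta(t_n+\lambda)}{\theta(t_n)}&j_n\theta(\lambda)&0\\
0&j_n\theta(\lambda)&\dfrac{\theta(t_n-\lambda)}{\theta(t_n)}&0\\
0&0&0&\dfrac{\theta(\eta+\lambda)}{\theta(\eta)}
\end{pmatrix},\qquad j_n\equiv\frac{J_n}{C}.
\end{equation}

The ingredients of this answer are known in other contexts. The profile \eqref{list} is the cnoidal wave of the Toda lattice \cite{Toda,Teschl}. The entries of \eqref{Rn} are weights of the elliptic $gl(1|1)$ face type \cite{Okado,DM,FWZ}, and products like \eqref{prod} are commonly used for staggered vertex models \cite{FG}. Local relations between lattice weights have been derived from spaces of functions on a curve in \cite{Kr,Fock,BCT}. The new statement is that these objects produce the $R$-matrices of periodic XX chains, and that no other chain \eqref{ham} has one.

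Since (i) implies (ii), we begin with the implication (ii)$\Rightarrow$(iii). In terms of the Jordan-Wigner fermions, with ${\bf S}_n^z=1/2-a_n^{\dagger}a_n$, the chain has bilinear densities
\begin{equation}\label{bil}
{\cal H}=\sum_{m,n=0}^{2p-1}{\sf h}_{mn}a_m^{\dagger}a_n,\qquad{\sf h}=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},
\end{equation}
where $\alpha,\beta,\gamma,\delta$ are $p\times p$ matrices. Let us show that other densities need not be considered. Summation of \eqref{Resh} along the chain, together with the Jacobi identity, gives
\begin{equation}\label{HQ}
[\hat H,\hat Q]=0,\qquad\hat Q=\sum_j[{\cal H}_{j-1,j},{\cal H}_{j,j+1}].
\end{equation}
This means that the coefficient of each product of Pauli matrices vanishes. If ${\cal H}$ differs from a bilinear density ${\cal H}^0$ by \eqref{gauge}, then $\hat Q=\hat Q^0+[\hat H,\sum_jA_j]$, so that \eqref{HQ} is an inhomogeneous linear equation for $A$.

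This equation survives the averaging of $A$ over rotations about the $z$ axis. The averaged $A$ conserves the number of particles and is an even polynomial in the Majorana operators of one block. Commutation with a bilinear operator preserves the degree of a Majorana monomial, so the part of $A$ of degree two is again a solution. Thus (ii) implies \eqref{HQ} for some density of the form \eqref{bil}.

For such a density $\hat H$ and $\hat Q$ are both bilinear, and their one-particle matrices commute. On the Bloch vectors, whose $j$-th block is $z^j\Psi$ with $\Psi\in{\mathbb C}^p$, these matrices act as
\begin{align}
M(z)&=\alpha+\delta+\beta z+\gamma z^{-1},\label{M}\\
Q(z)&=(\delta+\beta z)(\alpha+\beta z)-(\alpha+\gamma z^{-1})(\delta+\gamma z^{-1})=zM_zM+[M,\alpha+\beta z],\label{Q}
\end{align}
where the subscript $z$ denotes the derivative. Suppose that $M(z)$ is diagonalizable for generic $z$. Let $E(z)$ be a local branch of its eigenvalues and $P(z)$ the spectral projector. Then $P[M,\alpha+\beta z]P=0$, and differentiation of $MP=EP$ gives $PM_zP=E_zP$. Since $Q$ commutes with $P$, we get
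\begin{equation}\label{QP}
QP=zEE_zP.
\end{equation}
Up to this point the special form of the XX chain has not been used.

For the XX chain the eigenvalues of $M(z)$ are the $p$ roots of
\begin{equation}\label{curve}
z+z^{-1}=\Delta(E),
\end{equation}
which are distinct for generic $z$. The one-particle matrix of $\hat Q$ has finite range and preserves the two-dimensional space of solutions of \eqref{jac}. Each $\psi_n$ is a combination of $\psi_0$ and $\psi_1$ with coefficients polynomial in $E$. Hence, in the coordinates $\psi_0,\psi_1$, the operator $\hat Q$ acts on this space by a polynomial matrix. By \eqref{QP} and \eqref{curve}, its eigenvalues on the two Bloch solutions are $\pm E(z-z^{-1})/\Delta'(E)$, while those of $2T_0-\Delta I$ are $\pm(z-z^{-1})$. So this polynomial matrix is $E(2T_0-\Delta I)/\Delta'$, which proves (iii).

We pass to the implication (iii)$\Rightarrow$(iv). The step from $(\psi_n,\psi_{n+1})^T$ to $(\psi_{n+1},\psi_{n+2})^T$ is made by the matrix
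\begin{equation}\label{step}
\begin{pmatrix}0&1\\-J_n/J_{n+1}&(E-h_{n+1})/J_{n+1}\end{pmatrix},
\end{equation}
whose inverse is also polynomial. Therefore all the matrices
\begin{equation}\label{L}
L_n(E)=\frac{pE\,(2T_n-\Delta I)}{\Delta'}=\begin{pmatrix}-G_n&U_n\\V_n&G_n\end{pmatrix}
\end{equation}
are polynomial and mutually conjugate. In a product of $p$ matrices \eqref{step} the entries $12$, $21$, $22$ have the degrees $p-1$, $p-1$, $p$, and the entry $11$ has degree at most $p-2$. So $G_n$ is monic of degree two, while $U_n$ and $V_n$ have degree exactly one.

The curve \eqref{curve} is irreducible, because $\Delta^2-4$ is not a square. Let $\Gamma$ be its compact Riemann surface, and put $y=pE(z-z^{-1})/\Delta'$. Then $E$ and $y$ generate the function field of $\Gamma$, and
\begin{equation}\label{F}
y^2=F(E)\equiv G_n^2+U_nV_n,\qquad\frac{dE}{y}=\frac{dz}{pzE}.
\end{equation}
The function $E$ has two simple poles $\infty_{\pm}$, near which $y\sim\pm E^2$. The function $z$ has a pole of order $p$ at $\infty_+$, a zero of order $p$ at $\infty_-$, and no other zeros or poles.

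For the Bloch solution, $(\psi_n,\psi_{n+1})^T$ is an eigenvector of $L_n$ with the eigenvalue $y$. Hence the ratio $g_n=\psi_{n+1}/\psi_n$ satisfies
\begin{equation}\label{g}
g_n=\frac{y+G_n}{U_n}=\frac{V_n}{y-G_n},\qquad U_ng_n^2-2G_ng_n-V_n=0.
\end{equation}
It has a simple pole at $\infty_+$ and a simple zero at $\infty_-$. The functions $g_n$ and $E$ generate the function field, and the last relation in \eqref{g} is quadratic in $E$. So $g_n$ has degree at most two on $\Gamma$. Equation \eqref{jac} takes the form
\begin{equation}\label{ric}
J_ng_n+\frac{J_{n-1}}{g_{n-1}}=E-h_n.
\end{equation}

We claim that, unless the chain is uniform, there is a coordinate $x$ on $\Gamma$ in which
\begin{equation}\label{unif}
E=C\big(\zeta(x+\eta)-\zeta(x)\big),\qquad g_n=c_n\frac{\theta(x+\eta)\,\theta(x-t_{n-1}-\eta)}{\theta(x)\,\theta(x-t_{n-1})}.
\end{equation}
Here $\eta=\pi r/p$, $0<r<p$, the $c_n$ are constants, and $t_{n-1}$ denotes a second pole of $g_n$, different from $\infty_{\pm}$.

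Suppose first that the quartic $F$ has simple roots. Then $\Gamma={\mathbb C}/\Lambda$, with $dx=C\,dE/y$. Place $\infty_+$ at $x=0$ and $\infty_-$ at $x=-\eta$. Abel's theorem for the function $z$ gives $p\eta\in\Lambda$. We choose $C$ and the representative of $\eta$ so that $\Lambda=\pi{\mathbb Z}+\pi\tau{\mathbb Z}$ and $\eta=\pi r/p$, $0<r<p$. Then $z$ is proportional to $(\theta(x+\eta)/\theta(x))^p$, and \eqref{F} gives the first formula in \eqref{unif}. A torus has no functions of degree one. So $g_n$ has a second pole $t_{n-1}$ and, by Abel's theorem, a second zero $t_{n-1}+\eta$. This is the second formula in \eqref{unif}.

Suppose now that $F$ has a multiple root. Then $\Gamma$ is rational. Take a coordinate $w$ with the pole at $\infty_+$ and the zero at $\infty_-$, and scale it so that $E=c+J(w+w^{-1})$. The function $z$ is proportional to $w^p$, and the exchange of the two sheets inverts both $w$ and $z$. Hence $z=\pm w^p$, and by \eqref{F}
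\begin{equation}\label{Fdeg}
y=JE(w-w^{-1}),\qquad F=E^2\big((E-c)^2-4J^2\big).
\end{equation}
If $L_n(0)=0$, the last relation in \eqref{g} may be divided by $E$ and becomes linear in $E$. Then $g_n$ has degree one, so $g_n=c_nw$. Substitution into \eqref{ric} gives $h_n=c$ and $J_nc_n=J_n/c_n=J$, and the chain is uniform.

If $L_n(0)\neq0$, then $\Delta'(0)=0$ by \eqref{L}. Since
$$
\Delta'=\pm\frac{p\,(w^p-w^{-p})}{J\,(w-w^{-1})},
$$
the points with $E=0$ are $w={\rm e}^{\pm i\eta}$, where $\eta=\pi r/p$, $0<r<p$. The substitution $w=\sin(x+\eta)/\sin x$ moves them to ${\rm e}^{2ix}=0,\infty$ and gives the first formula in \eqref{unif}, with $q=0$ and $C=-J\sin\eta$.

By \eqref{Fdeg}, $E^2$ divides $G_n^2+U_nV_n$. If one of $G_n(0)$, $U_n(0)$, $V_n(0)$ vanished, we would have $G_n(0)=0$. Then $E^2$ would divide $U_nV_n$, and all three numbers would vanish, contrary to the assumption. So $g_n$ takes the same finite nonzero value $G_n(0)/U_n(0)$ at ${\rm e}^{2ix}=0$ and at ${\rm e}^{2ix}=\infty$. As a function of ${\rm e}^{2ix}$ it therefore has degree two, and the product of its zeros equals the product of its poles. This completes the proof of \eqref{unif}.

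According to \eqref{ric}, the second pole of $g_{n+1}$ is the second zero of $g_n$. We may thus take $t_n=t+n\eta$. Moreover $\theta(t_n)\neq0$, since $t_n$ differs from $\infty_+$. Near $x=0$ equation \eqref{ric} reads
$$
J_ng_n=-\frac{C}{x}+C\zeta(\eta)-h_n+O(x).
$$
The residue fixes $c_n$, so that
\begin{align}
J_ng_n&=-\frac{C\,\theta(t_{n-1})}{\theta(\eta)\theta(t_n)}\,\frac{\theta(x+\eta)\theta(x-t_n)}{\theta(x)\theta(x-t_{n-1})}\nonumber\\
&=-\frac{C}{x}-C\big(\zeta(\eta)-\zeta(t_n)+\zeta(t_{n-1})\big)+O(x).\label{Jg}
\end{align}
The constant terms give the formula for $h_n$ in \eqref{list}. At $x\to-\eta$, equation \eqref{ric} with $n$ replaced by $n+1$ gives $J_n^2=\lim EJ_ng_n$. Since there $E\sim C/(x+\eta)$, the first line of \eqref{Jg} yields the formula for $J_n^2$. This proves (iv).

For the implication (iv)$\Rightarrow$(i) we need a general way of solving \eqref{YB}. Let us identify the state with down spins at $n_1<\dots<n_k$ with $e_{n_1}\wedge\dots\wedge e_{n_k}$, and denote by $\wedge\rho$ the operator induced on all these states by a one-particle matrix $\rho$. The map $\rho\mapsto\wedge\rho$ is multiplicative. Its differential at the identity is \eqref{bil}, and $\wedge(I\oplus\rho\oplus I)=I\otimes\wedge\rho\otimes I$ when $\rho$ acts on consecutive sites.

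{\bf Lemma.} {\it Let $z(x)$ be a meromorphic function and $\Psi(x)$ a meromorphic matrix with $p$ rows, such that the $3p$ rows of $\Psi$, $z\Psi$, $z^2\Psi$ are linearly independent over ${\mathbb C}$. If for all small $\lambda$
\begin{equation}\label{exch}
\begin{pmatrix}\Psi(x+\lambda)\\z(x+\lambda)\Psi(x)\end{pmatrix}=\rho(\lambda)\begin{pmatrix}\Psi(x)\\z(x)\Psi(x+\lambda)\end{pmatrix},
\end{equation}
with $\rho(\lambda)$ independent of $x$, then $\wedge\rho(\lambda)$ satisfies \eqref{YB} for small $\lambda$ and $\mu$.}

Indeed, put
$$
\Phi(u_1,u_2,u_3)=\begin{pmatrix}\Psi(x+u_1)\\z(x+u_1)\Psi(x+u_2)\\z(x+u_1)z(x+u_2)\Psi(x+u_3)\end{pmatrix}.
$$
By \eqref{exch}, the matrix $\rho_{12}(u_2-u_1)\equiv\rho(u_2-u_1)\oplus I$ interchanges $u_1$ and $u_2$ in $\Phi$. In the same way $\rho_{23}(u_3-u_2)\equiv I\oplus\rho(u_3-u_2)$ interchanges $u_2$ and $u_3$. Hence both products
$$
\rho_{12}(\lambda-\mu)\rho_{23}(\lambda)\rho_{12}(\mu),\qquad\rho_{23}(\mu)\rho_{12}(\lambda)\rho_{23}(\lambda-\mu)
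$$
send $\Phi(0,\mu,\lambda)$ to $\Phi(\lambda,\mu,0)$. The rows of $\Phi(0,\mu,\lambda)$ are independent at $\lambda=\mu=0$, and so for small $\lambda,\mu$. Thus the two products are equal, and also $\rho(0)=I$. Application of $\wedge$ proves the Lemma.

For the chain \eqref{list} we introduce
\begin{equation}\label{f}
w(x)=\frac{\theta(x+\eta)}{\theta(x)},\qquad f_n(x)=N_n\frac{\theta(x-t_{n-1})}{\theta(x)},\qquad\frac{N_{n+1}}{N_n}=-\frac{\theta(t_{n-1})}{j_n\theta(\eta)\theta(t_n)},
\end{equation}
with $N_0=1$, and
\begin{equation}\label{rhon}
\rho_n(\lambda)=\frac{\theta(\eta)}{\theta(\eta-\lambda)}\begin{pmatrix}\theta(t_n-\lambda)/\theta(t_n)&j_n\theta(\lambda)\\j_n\theta(\lambda)&\theta(t_n+\lambda)/\theta(t_n)\end{pmatrix}.
\end{equation}
These functions obey the two-site relation
\begin{equation}\label{loc}
\begin{pmatrix}f_n(x+\lambda)\\w(x+\lambda)f_{n+1}(x)\end{pmatrix}=\rho_n(\lambda)\begin{pmatrix}f_n(x)\\w(x)f_{n+1}(x+\lambda)\end{pmatrix}.
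\end{equation}
In fact, with $s=t_n$ and with the denominators cleared, its two rows are
\begin{align}
&\theta(\eta-\lambda)\theta(s)\theta(x)\theta(x+\lambda+\eta-s)\nonumber\\
&\qquad=\theta(\eta)\theta(s-\lambda)\theta(x+\lambda)\theta(x+\eta-s)-\theta(\lambda)\theta(s-\eta)\theta(x+\eta)\theta(x+\lambda-s),\nonumber\\
&\theta(\eta-\lambda)\theta(s)\theta(x+\lambda+\eta)\theta(x-s)\nonumber\\
&\qquad=\theta(\eta)\theta(s+\lambda)\theta(x+\eta)\theta(x+\lambda-s)-\theta(\lambda)\theta(s+\eta)\theta(x+\lambda)\theta(x+\eta-s).\label{W}
\end{align}
For $q\neq0$ all terms here are theta functions of $x$ of order two with the same multipliers. The two zeros of any nonzero function of this kind add up to $s-\lambda-\eta$ modulo the lattice. Both equalities hold at $x=-\lambda$ and at $x=-\eta$, and $s$ is not a lattice point. So they hold identically for generic $\lambda$, and by continuity for all $\lambda$ and for $q=0$.

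By \eqref{add} we have $j_n^2=\zeta'(t_n)-\zeta'(\eta)$, and therefore
$$
\frac{\theta(t_n+\lambda)\theta(t_n-\lambda)}{\theta^2(t_n)}-j_n^2\theta^2(\lambda)=\theta^2(\lambda)\big(\zeta'(\eta)-\zeta'(\lambda)\big)=\frac{\theta(\eta+\lambda)\theta(\eta-\lambda)}{\theta^2(\eta)}.
$$
Thus $\det\rho_n=\theta(\eta+\lambda)/\theta(\eta-\lambda)$, and \eqref{Rn} is $\wedge\rho_n$ multiplied by the scalar $\theta(\eta-\lambda)/\theta(\eta)$.

Let $\Psi$ be the column of the functions $\psi_n=w^nf_n$, $0\leq n<p$. Since $t_{n+p}=t_n+\pi r$, the ratio $z=\psi_{n+p}/\psi_n$ does not depend on $n$ and is proportional to $w^p$. The function $\psi_n$ has a pole of order exactly $n+1$ at $x=0$, so $\psi_0,\dots,\psi_{3p-1}$ are independent. Consider now the column with the entries
$$
f_n(x+u_n)\prod_{m=0}^{n-1}w(x+u_m),\qquad0\leq n<2p.
$$
By \eqref{loc}, the matrix $\rho_n(u_{n+1}-u_n)$, applied to the entries $n$ and $n+1$, interchanges $u_n$ and $u_{n+1}$. The columns on the right and on the left of \eqref{exch} correspond to $u=(0,\dots,0,\lambda,\dots,\lambda)$ and to $u=(\lambda,\dots,\lambda,0,\dots,0)$. One passes from the first to the second by moving the $p$ entries $\lambda$ to the left one after another, which is the order of the factors in \eqref{prod}. By the Lemma, \eqref{prod} satisfies \eqref{YB} for small $\lambda,\mu$. As it is entire, it does so for all $\lambda,\mu$.

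It remains to find the density. From \eqref{Rn},
\begin{equation}\label{der}
R_n'(0)=j_n\big({\bf S}^+_n{\bf S}^-_{n+1}+{\bf S}^-_n{\bf S}^+_{n+1}\big)-\zeta(\eta)\big({\bf S}^z_n+{\bf S}^z_{n+1}\big)+\zeta(t_n)\big({\bf S}^z_n-{\bf S}^z_{n+1}\big),
\end{equation}
so that $C\sum_nR_n'(0)=\hat H$. The factors $R_0,\dots,R_{2p-2}$ occur in \eqref{prod} with the multiplicities $1,2,\dots,p,\dots,2,1$. After summation over the blocks each bond is counted $p$ times. Hence $(C/p){\cal R}'(0)$ is a density of \eqref{ham}.

The uniform chain $J_n^2=J^2$, $h_n=h$ is covered by the same computation. One deletes $\zeta(t_n)$ and every factor $\theta$ whose argument contains $s$ or one of the $t_n$. For $\theta(x)=\sin x$ and for $\theta(x)=x$, what is left of \eqref{W} and of the formula for $\det\rho_n$ is elementary. The resulting chain has $J^2=C^2/\theta^2(\eta)$ and $h=2C\zeta(\eta)$, with no condition on $\eta$ except $\theta(\eta)\neq0$. The sine gives all cases with $h^2\neq4J^2$, and $\theta(x)=x$ gives $h^2=4J^2$. Theorem 1 is proved.

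Let us list some consequences. First, a chain without an $R$-matrix does not acquire one for larger blocks. Indeed, when $p$ is replaced by $Np$, both $2T_0-\Delta I=T_0-T_0^{-1}$ and $\Delta'/p$ are multiplied by $(z^N-z^{-N})/(z-z^{-1})$, so (iii) is unchanged.

For real $J_n$ and $h_n$ the zeros of $\Delta'$ are real and simple, one in each of the $p-1$ open or closed gaps of the one-magnon spectrum. At such a zero $T_0$ is scalar exactly when the gap is closed \cite[Ch.~7]{Teschl}. By (iii), {\it a real chain has an $R$-matrix if and only if either all gaps are closed, or exactly one gap is open and the extremum of $\Delta$ in it lies at $E=0$}. An additional uniform field shifts $E$. So a real chain with one open gap has an $R$-matrix at exactly one value of this field, and a chain with two or more open gaps never has one. The formulas \eqref{list} give real chains for every $p\geq2$, if $C$ and $t-\pi\tau/2$ are real and $0<q<1$.

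If $J_n^2$ does not depend on $n$, then neither does $\zeta'(t_n)$. Modulo its periods $\zeta'$ takes each value at most twice, so $\eta=\pi/2$ and $h_{n+1}=-h_n$. Thus {\it the uniform field and the purely staggered field are the only periodic fields for which the XX chain with equal couplings has an $R$-matrix}.

For $p=2$ the polynomial $\Delta'$ is proportional to $2E-h_0-h_1$. Condition (iii) therefore holds for $h_1=-h_0$ and arbitrary $J_0$, $J_1$. In particular, the chain of \cite{B1,B2} has the $R$-matrix ${\cal R}=R_1R_2R_0R_1$ for every complex $h_{\rm st}$, and this remains true under any dimerization.

For $p=3$ the three couplings may again be arbitrary, if
\begin{equation}
h_n=\pm J_0J_1J_2\Big(\frac{1}{J_{n+1}^2}-\frac{2\sigma}{3}\Big),\qquad\sigma\equiv\frac1{J_0^2}+\frac1{J_1^2}+\frac1{J_2^2}.
\end{equation}
Indeed, at $E_*=\mp2J_0J_1J_2\sigma/3$ the matrix $M(\pm1)-E_*I$ has rank one, so $T_0(E_*)=\pm I$ and $\Delta'(E_*)=0$. The zeros of $\Delta'$ add up to $2(h_0+h_1+h_2)/3=E_*$. The second zero is thus $E=0$, and (iii) holds.

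We turn now to the densities \eqref{bil} with arbitrary matrices $\alpha,\beta,\gamma,\delta$. After grouping of sites, they describe all periodic hopping models of finite range, with any number of bands. The spectral curve of such a density is $\det(EI-M(z))=0$.

The Lemma gives a large family of such densities with $R$-matrices. Let $z(x)$ be any nonconstant elliptic function with a lattice of periods $\Lambda$ and with the divisor of poles $D$, of degree $d$. Let $\omega\mapsto X_{\omega}\in GL_m({\mathbb C})$ be a representation of $\Lambda$. For a divisor $D'\geq0$ on ${\mathbb C}/\Lambda$, denote by $W(D')$ the space of meromorphic rows $f(x)$ of length $m$, with poles bounded by $D'$, such that $f(x+\omega)=f(x)X_{\omega}$. The commuting matrices $X_{\omega}$ can be made triangular, so the Riemann-Roch theorem gives
\begin{equation}\label{RR}
\dim W(D')=m\deg D'\qquad(\deg D'>0).
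\end{equation}
We require that $W(0)=0$. For $m=1$ this excludes only the multipliers $X_\omega={\rm e}^{c\omega}$.

Let the $p=md$ rows of $\Psi$ be a basis of $W(D)$. Suppose that $\varphi_1+z(\varphi_2+z\varphi_3)=0$ with $\varphi_i\in W(D)$. Then $\varphi_2+z\varphi_3=-\varphi_1/z$ has no poles on $D$ and none elsewhere, so it vanishes. Repeating the argument, we get $\varphi_1=\varphi_2=\varphi_3=0$. This is the independence required in the Lemma.

All rows on both sides of \eqref{exch} belong to $W(D+D_{\lambda})$, where $D_{\lambda}$ is the divisor of poles of $z(x+\lambda)$. By \eqref{RR}, for small $\lambda$ the $2p$ rows on the right are a basis of this space. So \eqref{exch} defines $\rho(\lambda)$ uniquely. Evaluation at finitely many generic points $x$ and Cramer's rule show that $\rho$ is meromorphic in ${\mathbb C}$ and holomorphic at zero. Thus $\wedge\rho(\lambda)$ is an $R$-matrix. Differentiating \eqref{exch}, we see that its density ${\sf h}=\rho'(0)$ is determined by
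\begin{equation}\label{ode}
\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\begin{pmatrix}\Psi\\z\Psi\end{pmatrix}=\begin{pmatrix}\Psi'\\z'\Psi-z\Psi'\end{pmatrix}.
\end{equation}
We call such densities {\it elliptic}. By \eqref{ode}, $M(z)\Psi=(z'/z)\Psi$, so the energy is the logarithmic derivative of the Bloch multiplier. A direct sum of elliptic densities also has an $R$-matrix, obtained from the direct sum of the matrices $\rho(\lambda)$.

{\bf Theorem 2.} {\it Let the density \eqref{bil} satisfy \eqref{Resh}, and let $M(z)$ be diagonalizable for generic $z$, as is the case for every Hermitian chain. Then each irreducible component of the spectral curve has geometric genus $0$ or $1$. If there are no components of genus $0$, then in a suitable basis of ${\mathbb C}^p$ the density is a direct sum of elliptic ones.}

For the proof, take a branch $E(z)\not\equiv0$ near a generic point (the component $E=0$ is rational). Solve the equations
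$$
z'=zE(z),\qquad\Psi'=(\alpha+\beta z)\Psi,
$$
starting from an eigenvector of $M$ with the eigenvalue $E$. By \eqref{Q}, the vector $\chi=(M-E)\Psi$ obeys
$$
\chi'=(Q-zEE_z)\Psi+(\alpha+\beta z-zM_z)\chi.
$$
By \eqref{QP}, $Q-zEE_z=B\,(M-E)$ with a locally holomorphic matrix $B(z)$. So $\chi$ satisfies a homogeneous linear equation and remains zero. In other words,
\begin{equation}\label{flow}
z'\Psi=\big(\gamma+(\alpha+\delta)z+\beta z^2\big)\Psi,\qquad\Psi'=(\alpha+\beta z)\Psi,
\end{equation}
which is equivalent to \eqref{ode}.

This solution extends to the whole $x$ plane. At a point with $|z|\leq1$, rescale $\Psi$ so that its component of largest modulus equals 1, and express $z'$ from this component of the first equation in \eqref{flow}. We obtain a differential system whose right side is holomorphic in the polydisc of radius $1/2$ around the initial data, and is bounded there by a constant depending only on ${\sf h}$. Hence the solution extends, with $\Psi\neq0$, to a disc whose radius does not depend on the point. The case $|z|\geq1$ is the same, because \eqref{flow} is invariant under
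$$
z\to1/z,\qquad\Psi\to\Psi/z,\qquad x\to-x,\qquad\alpha\leftrightarrow\delta,\qquad\beta\leftrightarrow\gamma.
$$
So $z$ and $\Psi$ are meromorphic in ${\mathbb C}$. The vector $\Psi$ is holomorphic and nonzero where $z$ is finite, and $\Psi/z$ is holomorphic at the poles of $z$.

Now $x\mapsto(z,z'/z)$ defines a nonconstant holomorphic map from ${\mathbb C}$ to the compact Riemann surface of the component. For genus $\geq2$ it would lift to a map into the unit disc, which is impossible. This proves the first assertion.

For genus one the map lifts to an entire function, so it is onto by Picard's theorem. The differential $dz/(zE)$ is pulled back to $dx$, and therefore has no zeros or poles. Hence the surface is ${\mathbb C}/\Lambda$ with the coordinate $x$, and $z(x)$ is an elliptic function. Its order $d$ is the number of branches $E(z)$ in the component. Let $m$ be their common multiplicity as eigenvalues of $M(z)$.

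Take $m$ solutions of \eqref{flow} with the same $z(x)$, whose initial values are a basis of the eigenspace, and make them the columns of a matrix $\Psi(x)$. They form a basis of the eigenspace for all generic $x$. For $\omega\in\Lambda$ the matrices $\Psi(x+\omega)$ and $\Psi(x)$ satisfy the same linear equation, so $\Psi(x+\omega)=\Psi(x)X_{\omega}$ with a constant $X_{\omega}$. Thus the rows of $\Psi$ lie in $W(D)$, where $D$ is the divisor of poles of $z$. By \eqref{RR}, the span ${\cal U}\subset{\mathbb C}^p$ of all values of the columns has dimension at most $md$.

If all components have genus one, their subspaces ${\cal U}$ together span ${\mathbb C}^p$, while the numbers $md$ add up to $p$. So the sum of these subspaces is direct, $\dim{\cal U}=md$, and in a basis of ${\cal U}$ the rows of $\Psi$ are a basis of $W(D)$.

For each generic value of $z$, the columns of $\Psi$ at the $d$ corresponding points $x$ are $md$ independent eigenvectors, and so they already span ${\cal U}$. Two different values of $z$ then show that the columns of $\binom{\Psi}{z\Psi}$ span ${\cal U}\oplus{\cal U}$. Hence ${\sf h}$ preserves ${\cal U}\oplus{\cal U}$ and is determined there by \eqref{ode}. It also follows that the rows of $\Psi$ and $z\Psi$ are independent. A nonzero $f\in W(0)$ would contradict this, since both $f$ and $zf$ would lie in $W(D)$. So $W(0)=0$, each summand is elliptic, and Theorem 2 is proved.

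Finally, let us look at the chains \eqref{list} with $q=0$. Their Bloch solutions are $\psi_n=w^nf_n$, and by \eqref{ode} the energy is
$$
E=C\,\frac{w'}{w}=\frac{C\,(2\cos\eta-w-w^{-1})}{\sin\eta}.
$$
The multiplier is $z=\pm w^p$, since $z+z^{-1}$ must be a function of $E$. So the one-magnon spectrum is
\begin{equation}\label{spec}
E(k)=\frac{2C(\cos\eta-\cos k)}{\sin\eta},\qquad k\in{\mathbb R},
\end{equation}
for every admissible $t$.

The choice $p=2$, $t=\pi/4$, $C=i/2$, $J_n=1/2$ gives $h_{\rm st}=i$, with the density used in \cite{B1}. In this case the nonzero entries of $R_n(i\lambda)$ are $\cosh\lambda$ in the corners, $\sinh\lambda$ off the diagonal, and $\cosh\lambda\pm i(-1)^n\sinh\lambda$ in the middle. A solution of \eqref{YB} is fixed by ${\cal R}'(0)$ up to a scalar factor, so \eqref{prod} is a factorization of the $16\times16$ matrix found there. Formula \eqref{spec} becomes its imaginary spectrum $E=-i\cos k$. For real $C$, the same family gives non-Hermitian chains of every period with a real spectrum and a trigonometric $R$-matrix.

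Two questions lie outside these results. Theorem 2 does not classify the multi-band models with rational components, although for XX chains this case is included in Theorem 1. Also, all our negative statements concern the additive equation \eqref{YB}, and they do not exclude $R$-matrices that depend on two spectral parameters separately.

\begin{thebibliography}{99}
\bibitem{LSM} E. Lieb, T. Schultz, D. Mattis, Two soluble models of an antiferromagnetic chain, Ann. Phys. {\bf16}, 407 (1961).
\bibitem{KT} V. M. Kontorovich, V. M. Tsukernik, Magnetic properties of a spin array with two sublattices, Sov. Phys. JETP {\bf26}, 687 (1968).
\bibitem{KS} P. P. Kulish, E. K. Sklyanin, Quantum spectral transform method. Recent developments, Lecture Notes in Physics {\bf151}, Springer (1982).
\bibitem{B1} P. N. Bibikov, $R$-matrix for the XX spin chain at the special imaginary value of staggered magnetic field, arXiv:2407.10395.
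\bibitem{B2} P. N. Bibikov, $R$-matrix for the XX spin chain in a staggered magnetic field, arXiv:2409.19775.
\bibitem{SSI} M. Sanatani, N. Shiraishi, F. Ishii, A simple necessary and sufficient condition for Yang-Baxter integrability, arXiv:2607.29660.
\bibitem{Toda} M. Toda, Vibration of a chain with nonlinear interaction, J. Phys. Soc. Japan {\bf22}, 431 (1967).
\bibitem{Teschl} G. Teschl, Jacobi Operators and Completely Integrable Nonlinear Lattices, AMS (2000).
\bibitem{Okado} M. Okado, Solvable face models related to the Lie superalgebra $sl(m|n)$, Lett. Math. Phys. {\bf22}, 39 (1991).
\bibitem{DM} T. Deguchi, P. Martin, An algebraic approach to vertex models and transfer-matrix spectra, Int. J. Mod. Phys. A {\bf7}, Suppl. 1A, 165 (1992).
\bibitem{FWZ} O. Foda, M. Wheeler, M. Zuparic, Two elliptic height models with factorized domain wall partition functions, arXiv:0711.3058.
\bibitem{FG} H. Frahm, S. Gehrmann, Integrable boundary conditions for staggered vertex models, arXiv:2209.06182.
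\bibitem{Kr} I. M. Krichever, Baxter's equations and algebraic geometry, Funct. Anal. Appl. {\bf15}, 92 (1981).
\bibitem{Fock} V. V. Fock, Inverse spectral problem for GK integrable system, arXiv:1503.00289.
\bibitem{BCT} C. Boutillier, D. Cimasoni, B. de Tili\`ere, Elliptic dimers on minimal graphs and genus 1 Harnack curves, arXiv:2007.14699.
\end{thebibliography}

\end{document}
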